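\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\uc}{\mathbb{S}^1}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\0}{\varnothing}
\newcommand{\ic}{\mathrm{IC}}
\newcommand{\pc}{\mathrm{PC}}
\newcommand{\ce}{\mathrm{COR}}

\begin{document}

\title[Periodic atoms span the dynamical core]
{A short proof that periodic atoms span the dynamical core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blokh, Oversteegen, Ptacek and Timorin proved that the dynamical core of
a topological polynomial, as well as its degree one and rotational
versions, is spanned by the corresponding periodic cut-atoms. We give a
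short proof, which takes place on the circle and treats laminations with
and without Fatou gaps at once. It needs no super-gaps, no recurrence
theorem for critical leaves, and no fixed point theory of plane continua.
\end{abstract}

\maketitle

\section{Introduction and the main results}\label{s:intro}

The Hubbard tree of a postcritically finite polynomial absorbs the orbits
of the cutpoints of its Julia set. For a general connected and locally
connected Julia set, Blokh, Oversteegen, Ptacek and Timorin \cite{bopt}
introduced a substitute for this tree, the \emph{dynamical core}. It is
defined through limit sets, and their main theorem says that periodic
objects already determine it. Our purpose is to give a simpler proof of
that theorem. Its setting is Thurston's theory of laminations \cite{thu}.

Identify $\uc=\mathbb R/\mathbb Z$ with the boundary of the unit disk, fix
$d\ge 2$, and put $\si(t)=dt$. Arcs $(a,b)$ are positively oriented. The
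\emph{holes} of a closed set $Q\subset\uc$ are the components of
$\uc\sm Q$.

\begin{dfn}\label{d:lam}
An \emph{invariant lamination} is a closed equivalence relation $\sim$ on
$\uc$ whose classes are finite, have pairwise disjoint convex hulls, and
satisfy the following condition. The image $\si(A)$ of a class $A$ is a
class, and, unless it is a point, $(\si(a),\si(b))$ is a hole of $\si(A)$
whenever $(a,b)$ is a hole of $A$.
\end{dfn}

Fix such a lamination. Its \emph{leaves} are the edges of the convex hulls
of classes; points of $\uc$ count as \emph{degenerate} leaves. The leaves
cut the open disk into regions, whose closures are the \emph{gaps}. A gap
$G$ is the convex hull of its \emph{basis} $G'=G\cap\uc$, and is a
\emph{Fatou gap} if $G'$ is infinite. Every Fatou gap is eventually mapped
to a periodic one, which is either a \emph{Siegel gap} or has degree
greater than one (Theorem~\ref{t:fatou}).

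Let $p:\uc\to J=\uc/{\sim}$ be the quotient map. The map $f:J\to J$
induced by $\si$ is a \emph{topological polynomial}. One can embed $J$ in
the plane so that $f$ extends to a branched covering of degree $d$. The
bounded components of $\mathbb C\sm J$ then correspond to the Fatou gaps
$G$, and their boundaries are the Jordan curves $p(G')$. These curves and
the points of $J$ are the \emph{atoms}. If there are no such curves, $J$
is a \emph{dendrite}.

An atom is a \emph{cut-atom} if its complement in $J$ is disconnected, and
a \emph{persistent} cut-atom if this is also true of all its iterated
images. The atoms \emph{of degree one} are the points and the curves that
come from Siegel gaps and their iterated preimages. A point is
\emph{wandering} if its orbit is infinite. A class of minimal period $n$
is \emph{rotational} if $\si^n$ permutes it with non-zero rotation number,
that is, non-trivially. The \emph{periodic rotational atoms} are those
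that come from rotational classes and from periodic Siegel gaps.

A continuum in $J$ is \emph{complete} if it contains every atom that it
meets in two or more points. The \emph{dynamical span} $\ic(Y)$ of
$Y\subset J$ is the smallest complete forward invariant continuum
containing $Y$, with $\ic(\0)=\0$. The \emph{limit set} of an atom $X$ is
$\om(X)=\bigcap_n\ol{\bigcup_{i\ge n}f^i(X)}$.

\begin{dfn}[\cite{bopt}]\label{d:core}
The \emph{cores} $\ce$, $\ce_1$ and $\ce_{rot}$ are the dynamical spans of
the unions of the limit sets of, respectively,
\begin{enumerate}
\item all persistent cut-atoms;
\item all persistent cut-atoms of degree one;
\item all wandering persistent cutpoints and all periodic rotational atoms.
\end{enumerate}
We write $\pc$, $\pc_1$ and $\pc_{rot}$ for the unions of all periodic
cut-atoms, of those of degree one, and of all periodic rotational atoms.
\end{dfn}

\begin{thm}[{\cite[Theorem 1.6]{bopt}}]\label{t:main}
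For every topological polynomial,
\[
\ce=\ic(\pc),\qquad \ce_1=\ic(\pc_1),\qquad \ce_{rot}=\ic(\pc_{rot}).
\]
If $J$ is a dendrite, then also $\ce=\ic(\pc_{rot})$.
\end{thm}

As in \cite{bopt}, this is deduced from a separation statement.

\begin{thm}\label{t:sep}
Some iterated image of every wandering persistent cutpoint separates two
points of $\pc_{rot}$. If $J$ is a dendrite, then every periodic cutpoint
separates two points of $\pc_{rot}$.
\end{thm}

The proof in \cite{bopt} erases isolated leaves repeatedly, shows that
this process stops at an invariant lamination, and analyzes the infinite
gaps of the result, the \emph{super-gaps}. It also relies on a fixed point
theorem from \cite{bfmot} and on a theorem of Childers \cite{chi} about
wandering polygons. For dendrites, Blokh \cite{blo} later showed that
limit sets of persistent cutpoints lie in the closure of the set of
periodic cutpoints, rotational or not. His proof uses \cite{bfmot} and a
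lemma of \cite{bopt} on critical points.

None of these tools is needed below. We work in thin strips next to the
limit leaves of a wandering leaf. Such strips miss the finitely many
periodic gaps of degree greater than one, and this makes super-gaps
unnecessary. If no image of the leaf separated rotational objects, the
strips would miss those as well. We show that each non-degenerate limit
leaf would then be non-critical, non-periodic and isolated, which is
incompatible with the expansion of $\si$.

Several ingredients have earlier sources. Lemma~\ref{l:fix} is a version
of the fixed point theorem of \cite{bfmot} quoted as
\cite[Theorem 2.10]{bopt}, which in turn is related to work of Goldberg
and Milnor \cite{gm}; we prove it directly, by choosing a shortest arc.
Lemma~\ref{l:mono} adapts the classical fact that an orbit moves
monotonically through an interval without periodic points (see
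\cite{ch,you}, and \cite{nit} for the isolation of non-wandering points
in such intervals). Dendrite versions of that fact, and of Step~2 in
Proposition~\ref{p:wander}, are Lemmas 3.2 and 3.1 of \cite{blo}. The
local behavior near critical and periodic limit leaves is also exploited
in \cite[Lemma 3.6]{bopt}. Our contribution is the short route through
these ideas. We do not discuss the other subjects of \cite{bopt}, namely
critical atoms and the classification of cubic laminations.

\subsubsection*{Organization of the paper}
Section~\ref{s:prel} collects standard facts about laminations.
Section~\ref{s:core} contains the proofs of Theorems \ref{t:sep} and
\ref{t:main}.

\section{Preliminaries}\label{s:prel}

If all classes are points, then $J$ is a circle, it has no cut-atoms, and
all sets in Theorem~\ref{t:main} are empty. We exclude this case.

\subsection{Leaves and their sides}

We identify a leaf with the set of its endpoints. A \emph{side} is either
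of the two holes of a non-degenerate leaf, so that a side $I$ is an open
arc and $\partial I$ is its leaf. Convergence of leaves and sides means
convergence of endpoints. Images and limits of leaves are leaves, and all
holes of the basis of a gap are sides. A non-degenerate leaf is
\emph{critical} if its image is a point. We use four elementary facts.

\begin{enumerate}
\item[(L1)] Let $I$ be a side, and let $Q$ be a class, a leaf, or the
basis of a gap. Then $Q\subset\ol I$ or $Q\cap I=\0$. In particular, two
intersecting sides that lie in a common side are nested.

\item[(L2)] If a side $I$ is not a limit of sides properly contained in
it, then $\partial I$ is an edge of a gap $G$ with $G'\subset\ol I$.

\item[(L3)] The basis of a finite gap is a class. The basis of a Fatou
gap has no isolated points.

\item[(L4)] If no iterated image of a leaf is degenerate, then a
subsequence of its orbit converges to a non-degenerate leaf.
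\end{enumerate}

Here (L1) says that leaves cross neither each other nor the interiors of
gaps. In (L2), no leaf passes through a small half-disk adjacent to the
midpoint of the chord. For (L3), note that two edges with a common
endpoint belong to one class. Finally, (L4) holds because $\si$ multiplies
distances not exceeding $1/(2d)$ by $d$.

\subsection{Periodic sets}

The following standard results are already needed to define the cores.
They are the only theorems about laminations that we quote, apart from the
extension of $f$ to the plane.

\begin{thm}\label{t:fatou}
The map $\si$ takes the basis of a Fatou gap onto the basis of a Fatou gap
\cite{thu,bmov}. Every Fatou gap is eventually periodic \cite{kiw}. After
the edges of a periodic Fatou gap are collapsed, the first return map on
its boundary is conjugate either to an irrational rotation (a Siegel gap)
or to $t\mapsto kt$ with $k\ge2$ (a gap of degree $k$) \cite{bl}.
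\end{thm}

\begin{dfn}\label{d:anchor}
An \emph{anchor} is a rotational class or the basis of a periodic Fatou
gap. It is \emph{rotational} unless it is the basis of a gap of degree
greater than one. A subset of $\uc$ is \emph{free} if it meets no anchor.
\end{dfn}

Every anchor has at least two points, and $p$ takes the rotational anchors
to the periodic rotational atoms. \emph{Only finitely many anchors are not
rotational}, since each cycle of domains of degree greater than one
contains one of the at most $d-1$ critical points of the branched covering
$f$.

\subsection{Cut-atoms}\label{ss:cut}

Let $I$ be a side. By (L1), the closed sets $p(\ol I)$ and $p(\uc\sm I)$,
which cover $J$, meet only at the point $p(\partial I)$. This point
therefore separates the rest of one set from the rest of the other.

It follows that a point of $J$ is a cutpoint if its class is not a
singleton; the converse holds because a punctured circle is connected.
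Also, $p(G')$ is a cut-atom for every Fatou gap $G$. Indeed, $G'$ contains
no arc, as otherwise one of its images would be $\uc$, and so $G'$ has more
than one hole. Consequently, periodic cut-atoms are persistent, and
$\pc_{rot}\subset\pc_1\subset\pc$.

\section{Dynamical core}\label{s:core}

\subsection{Sides in a free region}

For a side $I$, put
\[
K(I)=\{k\ge 0:\ \si^k(\partial I)\subset I\},
\]
and put $K(\0)=\0$. Sides are open, so $0\notin K(I)$.

\begin{lem}\label{l:fix}
Let $H$ be a side, and let $C\subset H$ be a side or the empty set. If
$\ol H\sm C$ is free, then $K(H)\subset K(C)$.
\end{lem}

\begin{proof}
Fix $k\in K(H)$, write $g=\si^k$ and $F=\ol H\sm C$, and call a side $I$
\emph{inward} if $g(\partial I)\subset I$. A $g$-invariant class that meets
$F$ is not rotational, so $g$ fixes each of its points. Hence:
\begin{enumerate}
\item[$(*)$] if $\partial I\subset F$ and $g(\partial I)\subset\ol I$, then
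either $I$ is inward or $g$ fixes both endpoints of $I$.
\end{enumerate}
Let $\mathcal I$ be the family of inward sides $I\subset H$ with
$\partial I\subset F$. It contains $H$. We show that $\mathcal I$ has a
shortest member, and that this member is $C$.

Inward sides are longer than $1/(2d^k)$, since $g$ increases the distance
between the endpoints of any arc of at most that length. So some sequence
$I_j\in\mathcal I$ converges to a side $I$ whose length is the infimum of
the lengths in $\mathcal I$. We have $I\subset H$, $\partial I\subset F$
and $g(\partial I)\subset\ol I$. For large $j$ the sides $I$ and $I_j$ are
nested, and thus $I\subset I_j$. If $g$ fixed the endpoints of $I$, then,
being expanding, it would map $\partial I_j$ outside $I_j$ for large $j$.
By $(*)$, $I\in\mathcal I$.

Suppose that $I\ne C$. The side opposite to $C$ is not contained in $H$, so
$I$ has an endpoint outside $\ol C$. By continuity and (L1), all sides
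contained in $I$ and close to $I$ belong to $\mathcal I$. As $I$ is
shortest, (L2) gives a gap $G$ with edge $\partial I$ and
$G'\subset\ol I$. By (L1) again, $G'\subset F$.

We have $g(G')\ne G'$. Indeed, if $G$ were an invariant Fatou gap, then
$G'$ would be an anchor; if $G'$ were an invariant class, then it would be
fixed pointwise, although $I$ is inward. Thus $g(G')$ is another class or
the basis of another Fatou gap, and
\[
g(G')\subset\ol{I'}\quad\text{for some hole $I'$ of $G'$.}
\]
Since $g(\partial I)\subset I$, the hole $I'$ is not the side opposite to
$I$. Hence $I'\subsetneq I$, and $I'$ is not inward, by the choice of $I$.
By $(*)$, $g$ fixes its endpoints. In particular $g(G')$ meets $G'$, so
$G'$ is not a class. By (L3), $G'$ contains points outside $\ol{I'}$
arbitrarily close to $\partial I'$. Their $g$-images are also outside
$\ol{I'}$, a contradiction.
\end{proof}

The next lemma says that the orbit of a leaf cannot advance through a free
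strip and then step back into it.

\begin{lem}\label{l:mono}
Let $H\supset B\supset C$ be sides with $\ol C\subset H$. If
$\si^r(\partial H)=\partial C$ and $\si^s(\partial C)=\partial B$ for some
$r,s\ge1$, then $\ol H\sm C$ is not free.
\end{lem}

\begin{proof}
Otherwise, by Lemma~\ref{l:fix}, $K=K(C)$ contains both $K(H)$ and $K(B)$.
In particular, $r\in K$. For $k\ge0$ we have
\begin{align*}
k\in K&\ \Longrightarrow\
 \si^{k+r}(\partial H)=\si^k(\partial C)\subset C\subset H
 \ \Longrightarrow\ k+r\in K,\\
k+s\in K&\ \Longrightarrow\
 \si^{k}(\partial B)=\si^{k+s}(\partial C)\subset C\subset B
 \ \Longrightarrow\ k\in K.
\end{align*}
The first line gives $rs\in K$. The second, applied $r$ times, then gives
$0\in K$, which is false.
\end{proof}

\subsection{Wandering leaves}

\begin{prop}\label{p:wander}
Suppose that the leaves $\ell_n=\si^n(\ell)$, $n\ge0$, are non-degenerate
and pairwise disjoint. Then, for some $n$, each side of $\ell_n$ meets a
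rotational anchor.
\end{prop}

\begin{proof}
Assume the contrary. A \emph{nest} is a sequence
$H_1\supset H_2\supset\cdots$, where $H_i$ is a side of $\ell_{n_i}$ and
$n_1<n_2<\cdots$. Since the leaves are disjoint,
$\ol{H_{i+1}}\subset H_i$. Put $T=\bigcap H_i=\bigcap\ol{H_i}$.

\smallskip\noindent\emph{Step 1: $\ol{H_i}\sm T$ is free for large $i$.}
An anchor that is not contained in $T$ has a point outside $\ol{H_i}$ for
large $i$. By (L1) it then misses $H_i$, and hence $\ol{H_{i+1}}$. This
disposes of the finitely many non-rotational anchors. If all rotational
anchors lie in $T$, we are done. If one does not, then it lies in the side
opposite to $H_i$ for large $i$, and by our assumption no rotational anchor
meets $H_i\supset\ol{H_{i+1}}$.

From now on we discard initial terms of every nest, so that
$\ol{H_1}\sm T$ is free.

\smallskip\noindent\emph{Step 2: $T$ is not a point.}
An anchor that meets $H_1$ lies in $\ol{H_1}$ by (L1), and hence in $T$. If
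$T$ is a point, there is no such anchor. Then $\ol{H_2}$ is free, although
$n_3-n_2\in K(H_2)$. This contradicts Lemma~\ref{l:fix} with $C=\0$.

\smallskip
Let $\Omega$ be the set of limits of convergent subsequences of $(\ell_n)$.
It is a closed set of leaves, and $\si(\Omega)\subset\Omega$.

\smallskip\noindent\emph{Step 3: a non-degenerate leaf $L\in\Omega$ is not
critical, is not periodic, and is isolated in $\Omega$.}
At most two of the leaves $\ell_n$ meet $L$, and each of the others lies in
a side of $L$. Let $(b,a)$ be any side of $L$ from which they accumulate on
$L$. Then there is a nest
\[
H_i=(a-\eps_i,\ b+\delta_i),\qquad T=[a,b],
\]
where $\eps_i,\delta_i>0$ decrease to $0$. Lemma~\ref{l:mono} with $H=H_1$
and $C=H_i$ shows:
\begin{enumerate}
\item[$(**)$] if $i\ge2$ and $m>n_i$, then no side $B$ of $\ell_m$
satisfies $H_i\subset B\subset H_1$.
\end{enumerate}

If $\si(a)=\si(b)=v$, then the arcs $(v-d\eps_i,\,v+d\delta_i)$, for large
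$i$, are sides of $\ell_{n_i+1}$. They form a nest with intersection
$\{v\}$, contrary to Step~2. So $L$ is not critical.

If $\si^q$ fixes $a$ and $b$ for some $q\ge1$, then for large $i$ the side
$(a-d^q\eps_i,\,b+d^q\delta_i)$ of $\ell_{n_i+q}$ violates $(**)$. So $L$
is not periodic.

Finally, consider the leaves $\ell_m$ that have a side $B$ with
$T\subset B\subset H_1$. By (L1), $B$ and $H_i$ are nested, so $(**)$ gives
$B\subset H_i$ as soon as $m>n_i$. These leaves therefore converge to $L$
as $m\to\infty$. The same argument applies to the other side of $L$ if the
orbit accumulates on $L$ from there. Hence $L$ is isolated in $\Omega$.

\smallskip\noindent\emph{Step 4: the contradiction.}
By (L4), $\Omega$ contains a non-degenerate leaf. Its iterated images belong
to $\Omega$, and by Step~3 they are non-degenerate and pairwise distinct. By
(L4) again, they accumulate on a non-degenerate leaf. That leaf belongs to
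$\Omega$ and is not isolated there, contrary to Step~3.
\end{proof}

\subsection{Proofs of Theorems \ref{t:sep} and \ref{t:main}}

\begin{proof}[Proof of Theorem~\ref{t:sep}]
Let $x$ be a wandering persistent cutpoint. The iterated images of the class
$A=p^{-1}(x)$ are distinct classes, and none is a singleton. Since $A$ is
finite, one of its edges $\ell$ never degenerates. Take $n$ as in
Proposition~\ref{p:wander}. For each side $I$ of $\ell_n$, the set
$p(\ol I)$ contains a periodic rotational atom, by (L1). This atom is a
periodic point or a Jordan curve, so it contains a point other than
$f^n(x)$. By Subsection~\ref{ss:cut}, $f^n(x)$ separates the two points of
$\pc_{rot}$ so obtained.

Now let $J$ be a dendrite, so that all gaps are finite and all anchors are
rotational classes. Let $x$ be a periodic cutpoint, and choose $k\ge1$ such
that $\si^k$ fixes every point of $A=p^{-1}(x)$. Let $I$ be a hole of $A$.
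The basis of a gap with edge $\partial I$ can only be $A$, so by (L2) $I$ is
a limit of sides $H\subsetneq I$. As $I$ contains no point of $A$, these
satisfy $\ol H\subset I$. The endpoints of $I$ are repelling fixed points of
$\si^k$, so $k\in K(H)$ if $H$ is close to $I$. By Lemma~\ref{l:fix} with
$C=\0$, the arc $\ol H$ meets a rotational class. This class differs from
$A$ and thus lies in $I$. Applying this to two holes of $A$, we obtain two
points of $\pc_{rot}$ separated by $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
A periodic cut-atom is persistent and lies in its own limit set. Hence each
of the three cores contains the span of the corresponding periodic atoms.

Conversely, let $X$ be a persistent cut-atom. If $X$ is eventually periodic,
then $\om(X)$ is the union of a cycle of cut-atoms. So $\om(X)$ lies in
$\pc$; it lies in $\pc_1$ if $X$ has degree one, and in $\ic(\pc_{rot})$ if
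$X$ is a periodic rotational atom. If $X$ is not eventually periodic, then
it is a wandering point, by Theorem~\ref{t:fatou}. By Theorem~\ref{t:sep},
one of its images belongs to every connected subset of $J$ that contains
$\pc_{rot}$. Since $\ic(\pc_{rot})$ is connected, closed and forward
invariant,
\[
\om(X)\subset\ic(\pc_{rot})\subset\ic(\pc_1)\subset\ic(\pc).
\]
The three equalities follow.

If $J$ is a dendrite, then $\pc\subset\ic(\pc_{rot})$ by
Theorem~\ref{t:sep}, and therefore $\ce=\ic(\pc)=\ic(\pc_{rot})$.
\end{proof}

\end{document}
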